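\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm, amsmath, amssymb, enumitem, mathtools}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
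\newcommand{\fq}{\mathfrak{q}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\vt}[1]{\left\lvert #1 \right\rvert}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\vol}{vol}

\title[Eisenstein series at the point of symmetry]{Eisenstein series at the point of symmetry and integral binary quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a closed geodesic or a CM point on the modular surface. We prove that more than $44\%$ of the zeta functions in the corresponding Fourier expansion of the real analytic Eisenstein series are non-zero at the central point. The same proportion of the angular Hecke characters of any quadratic field has a non-zero central $L$-value. Both results are unconditional.
\end{abstract}

\maketitle

{\small \textbf{Keywords:} \textit{Eisenstein series, Binary quadratic forms, Central $L$-values}}

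\section{Introduction and statement of results}
A binary quadratic form $Q$ of non-square discriminant determines a closed geodesic or a CM point, and hence a hyperbolic or elliptic Eisenstein series. Mono \cite{mono} evaluated twisted traces of the hyperbolic series in every even weight $k \geq 2$, and Matsusaka \cite{matsu} treated the individual series of weight $2$. Their constant terms involve the zeta function of $Q$ at $\frac k2$. This paper concerns the point of symmetry $k=1$, where one meets central values.

The zeta function of $Q$ belongs to a sequence introduced by Hecke \cite{hecke}. Let $Q=[a,b,c]$ be primitive with $a>0$ and non-square discriminant $D$. Let $w,w'$ be the zeros of $Q(\tau,1)$, and let $\Gamma_Q$ be the stabilizer of $Q$ in $\mathrm{SL}_2(\Z)$. If $Q(m,n)>0$, we write $\vartheta_Q(m,n)$ for the logarithm (if $D>0$) or the argument (if $D<0$) of $\frac{m-nw}{m-nw'}$. The real $t$ for which $\e^{it\vartheta_Q}$ is well defined and $\Gamma_Q$-invariant form an infinite cyclic group $\Tc_D$. For $t\in\Tc_D$ the series
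\begin{align*}
\zeta_Q(s,t) \coloneqq \sum_{\substack{(m,n)\in\Z^2/\Gamma_Q\\ Q(m,n)>0}} \frac{\e^{it\vartheta_Q(m,n)}}{Q(m,n)^s}, \qquad \Re(s)>1,
\end{align*}
continues meromorphically to $\C$. These functions give the Fourier coefficients of the parabolic Eisenstein series along the geodesic, or around the CM point. In general they have no Euler product.

\begin{thm}\label{thm:main}
For every $Q$ as above we have
\begin{align*}
\liminf_{T\to\infty} \frac{\#\left\{t\in\Tc_D \colon \vt t\leq T,\ \zeta_Q\left(\frac12,t\right)\neq 0\right\}}{\#\left\{t\in\Tc_D \colon \vt t\leq T\right\}} \geq 1-\left(\frac{114}{139}\right)^3 = 0.448\ldots
\end{align*}
\end{thm}

For example, the real analytic Eisenstein series $E_k(\tau,s)$ of even weight $k$ vanishes identically at $s=\frac{1-k}{2}$. By Theorem \ref{thm:main}, at any given CM point this zero in $s$ is simple for more than $44\%$ of all even $k$.

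The twisted traces of the $\zeta_Q(s,t)$ are Hecke $L$-functions of $K=\Q(\sqrt D)$. Their characters are trivial on the ideles of $\Q$, and their root numbers equal $1$. For real $K$ they belong to dihedral Maa{\ss} forms. The central point is not a critical point, so the algebraic methods for CM forms of even weight \cite{green} do not apply.

Earlier non-vanishing results concern imaginary quadratic fields of class number one. Under the generalized Riemann hypothesis, the one-level densities of Waxman \cite{wax} and Holm \cite[Corollary 1.3]{holm} imply that at least $75\%$ of the central values are non-zero. Gao \cite{gao} recently evaluated the first two moments and deduced unconditionally that infinitely many are non-zero. To our knowledge, no unconditional positive proportion was known for any quadratic field.

\begin{thm}\label{thm:hecke}
Let $K$ be a real or imaginary quadratic field, and let $f\geq1$. Consider the Hecke characters $\chi$ of $K$ which are trivial on the ideles of $\Q$ and whose finite conductor divides $f$, ordered by the size of their frequency $t_\chi$. Those with $L(\frac12,\chi)\neq0$ have lower density at least $1-(\frac{114}{139})^3$.
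\end{thm}

Both results rest on a twisted second moment. Fix $0\leq\theta<\frac12$ such that all non-zero Laplace eigenvalues of all groups $\Gamma_0(q)$ are at least $\frac14-\theta^2$. Kim and Sarnak \cite{kim} showed that $\theta=\frac7{64}$ is admissible. Below, $\av{\cdot}$ is a smooth average over the $\chi$ with $\vt{t_\chi}\ll T$. The remaining notation is explained in Section \ref{sec:pre}.

\begin{thm}\label{thm:moment}
For every $\eps>0$ there is an $\eta>0$ with the following property. If $\vt\alpha,\vt\beta\leq\eta$ and $\fq$ is a primitive ideal of norm $q\leq T$, then $\av{L(\frac12+\alpha,\chi)L(\frac12+\beta,\chi)\chi(\fq)}$ equals
\begin{multline*}
\big\langle Z_\fq(\alpha,\beta)+X(\alpha)Z_\fq(-\alpha,\beta)+X(\beta)Z_\fq(\alpha,-\beta)\\
+X(\alpha)X(\beta)Z_\fq(-\alpha,-\beta)\big\rangle_\infty+O\Big(T^\eps\left(\frac qT\right)^{\frac12-\theta}\Big).
\end{multline*}
\end{thm}

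\begin{rmks}
\begin{enumerate}
\item In terms of $\theta$, our proportion is $1-(\frac{4-4\theta}{5-6\theta})^3$. Selberg's eigenvalue conjecture would raise it to $\frac{61}{125}$. We do not reach the expected proportion $1$, and the method does not give the analogous statement for cusp forms.
\item About $T$ of our $L$-functions have conductor $O(T^2)$. Thus the second moment is comparable to the fourth moment of the Riemann zeta function, and off-diagonal terms contribute to its main term.
\item Moments of Hecke $L$-functions were related to Eisenstein series by Sarnak \cite{sarnak}. The closest precedents concern class group characters of a varying imaginary quadratic field, and are due to Duke, Friedlander, Iwaniec \cite{dfi}, Blomer \cite{blomer}, and Templier \cite{templier}. Combining Parseval's identity with translated torus orbits is an idea found in \cite{rez, venk}, and the regularization goes back to Zagier \cite{zagier} (compare \cite{mv}). The new points are the estimates uniform in $\fq$, namely Propositions \ref{prop:reg} and \ref{prop:equi}, and the passage to a single form.
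\item The mollifier and its optimization follow Soundararajan \cite{sound} and Conrey, Snaith \cite{cs}. To pass to a single form we show that one $L$-value dominates all others, as Bombieri and Hejhal \cite{bh} did in the $t$-aspect. Here we also use devices from \cite{belp, rs}.
\end{enumerate}
\end{rmks}

Theorem \ref{thm:moment} is proved in Sections \ref{sec:eis} and \ref{sec:mom}, and the other two theorems in Section \ref{sec:non}.

\section{Preliminaries}\label{sec:pre}
Implied constants may depend on $D$, on $\eps$, and on fixed test functions. We assume that $T$ is large.

\subsection{Lattices}
Let $\Oc\subset K$ be the order of discriminant $D$. All ideals are invertible $\Oc$-ideals. An integral ideal $\fq$ is primitive if no integer $n>1$ divides it. In that case $\Oc/\fq$ is cyclic and $\fq=\Z q+\Z\frac{b+\sqrt D}{2}$ for some $b$, so $\sqrt D\in\fq+\overline\fq$.

Put $V\coloneqq K\otimes\R$ and $\iota\coloneqq\sqrt D\otimes\vt D^{-\frac12}$. We identify $v=x+y\iota$ with the column $(x,y)$, on which $G\coloneqq\mathrm{SL}_2(\R)$ acts. We write $Nv\coloneqq v\overline v=x^2-\iota^2y^2$, and $\vt v$ for the Euclidean norm. The area form $v\wedge v'$ is normalized so that $\Oc$ has covolume $1$.

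The identity component of $\T\coloneqq V^\times/\R^\times$ consists of the elements $u_x\coloneqq\exp(\frac{x\iota}2)$, and we use the Haar measure $dx$. Elements of $\T$ are represented by vectors with $\vt{Nu}=1$. Let
\begin{align*}
\Cc\coloneqq\left\{u\fa\colon u\in V^\times,\ \fa\text{ a fractional ideal}\right\}/\R^\times.
\end{align*}
This is a compact group under multiplication of lattices, in which $\Lambda^{-1}=\overline\Lambda$. Its identity component is the circle $\{u_x\Oc\}$, and the component group is the narrow class group, of order $h$. Again we use the measure $dx$.

\subsection{Characters}
A character $\omega$ of $\T$ satisfies $\omega(u_x)=\e^{itx}$ for some $t=t_\omega$. If $D>0$, we write $\omega(\iota)=(-1)^j$ with $j\in\{0,1\}$. With $\Gamma_\R(s)\coloneqq\pi^{-\frac s2}\Gamma(\frac s2)$ we define
\begin{align*}
X(\alpha)=X_\omega(\alpha)\coloneqq\begin{cases}
D^{-\alpha}\prod_\pm\dfrac{\Gamma_\R(\frac12-\alpha+j\pm it)}{\Gamma_\R(\frac12+\alpha+j\pm it)}&\text{if }D>0,\\[3mm]
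\left(\dfrac{\vt D}{4\pi^2}\right)^{-\alpha}\dfrac{\Gamma(\frac12-\alpha+\vt t)}{\Gamma(\frac12+\alpha+\vt t)}&\text{if }D<0.
\end{cases}
\end{align*}
Then $X(\alpha)X(-\alpha)=1$, and for small $\alpha$ Stirling's formula gives
\begin{align}\label{eq:stirling}
X(\alpha)=(1+\vt t)^{-2\alpha}\left(1+O(\vt\alpha)\right).
\end{align}

From now on $\chi$ is a character of $\Cc$. We put $\chi_\infty(u)\coloneqq\chi(u\Oc)$, $t_\chi\coloneqq t_{\chi_\infty}$, and $L(s,\chi)\coloneqq\sum_{\fm\subset\Oc}\chi(\fm)N\fm^{-s}$. Conjugating $\fm$ shows that $L(s,\chi)=L(s,\overline\chi)$. The map $\chi\mapsto t_\chi$ is $h$-to-one onto $\Tc_D$. With $\fa=\Z+\Z w$, orthogonality yields
\begin{align}\label{eq:trace}
\zeta_Q(s,t)=\frac1h\sum_{t_\chi=t}\chi(\fa)L(s,\chi).
\end{align}
Let $L_p(\alpha)$ be the Euler factor of $L(\frac12+\alpha,\chi)$ at $p$.

\begin{lemma}\label{lem:local}
We have $L_p(0)>0$ for all $p$ and $\chi$.
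\end{lemma}

\begin{proof}
This is clear if $\Oc_p$ is maximal, because $\chi(\overline\fp)=\overline{\chi(\fp)}$. Otherwise the non-units of $\Oc_p$ form the set $p\Oc'_p$, where $\Oc'$ is the order containing $\Oc$ with index $p$. If $\chi$ is trivial on ${\Oc'_p}^\times$, then $L_p(0)=1+p^{-1}[{\Oc'_p}^\times\colon\Oc_p^\times]L^*_p(0)$, where $L_p^*$ is the factor for $\Oc'$. If not, then $L_p(0)=1$. The claim follows by induction.
\end{proof}

If $\Oc$ has conductor $f$, then the characters of $\Cc$ are those in Theorem \ref{thm:hecke}. By the lemma, $L(\frac12,\chi)$ vanishes if and only if the central value of the primitive $L$-function does.

\subsection{Averages}
Fix a real even function $0\neq\psi\in C_c^\infty(\R)$. Put $\widehat\psi(\xi)\coloneqq\int\psi(x)\e^{i\xi x}dx$ and $W\coloneqq\widehat\psi^2$. With the Haar measure $d\omega$ dual to that of $\T$, we define
\begin{align*}
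\av F\coloneqq\frac{\sum_\chi W(t_\chi/T)F(\chi)}{\sum_\chi W(t_\chi/T)},\qquad
\av F_\infty\coloneqq\frac{\int W(t_\omega/T)F(\omega)d\omega}{\int W(t_\omega/T)d\omega}.
\end{align*}
We write $\Ex$ for the expectation when $\chi$ is replaced by a Haar random character of the group of fractional ideals modulo $\Q^\times$. Its components at different primes are independent. For $\Re(\alpha),\Re(\beta)>0$ let
\begin{align}\label{eq:Z}
Z_\fq(\alpha,\beta)\coloneqq\sum_{\substack{\fm,\fn\subset\Oc\\ \fm\fn\fq\in\Q^\times\Oc}}\frac1{N\fm^{\frac12+\alpha}N\fn^{\frac12+\beta}}=\prod_p\Ex\left[L_p(\alpha)L_p(\beta)\chi(\fq_p)\right],
\end{align}
where $\fq_p$ is the $p$-part of $\fq$. This is symmetric in $\alpha$ and $\beta$. At $p\nmid qD$ its Euler factor is that of
\begin{align}\label{eq:Z1}
\frac{\zeta(1+2\alpha)\zeta(1+2\beta)\zeta_K(1+\alpha+\beta)}{\zeta(2+2\alpha+2\beta)},
\end{align}
which gives the meromorphic continuation to a neighbourhood of the origin.

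\section{Eisenstein series and their products}\label{sec:eis}

\subsection{Eisenstein series associated to a homogeneous function}
Let $\Hc(s)$ be the space of smooth even functions on $V\setminus\{0\}$ which are homogeneous of degree $-2s$. A family of such functions is \emph{bounded} if each derivative is uniformly bounded on the unit circle. Suppose that $\Phi\in\Hc(s)$ and $0<\Re(s)<1$. Then the distribution $\widehat\Phi(v')\coloneqq\int\Phi(v)\e^{2\pi i\, v\wedge v'}dv$ lies in $\Hc(1-s)$, see \cite[Section 7.1]{hor}. This transform commutes with $G$ and preserves bounded families.

Let $\Lambda\subset V$ be any lattice, and let $\ell$ run over the lines spanned by its vectors. We write $v_\ell=v_\ell(\Lambda)$ for a generator of $\Lambda\cap\ell$, divided by the square root of the covolume. Put $H(\Lambda)\coloneqq\max_\ell\vt{v_\ell}^{-2}$, and let $\ell(\Lambda)$ be a line attaining the maximum. Then $H(\Lambda)\gg1$, and $\vt{v_\ell}\gg1$ for all other lines. For $\Phi\in\Hc(s)$ and $\Re(s)>1$ we define
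\begin{align*}
E(\Lambda,\Phi)\coloneqq\zeta(2s)\sum_\ell\Phi(v_\ell).
\end{align*}
Clearly $E(g\Lambda,\Phi)=E(\Lambda,\Phi\circ g)$ for $g\in G$. We recall the expansion at the cusp.

\begin{lemma}\label{lem:cusp}
Along holomorphic families $\Phi$, the series $E(\Lambda,\Phi)$ continues meromorphically to $\Re(s)>0$. Let $v=v_{\ell(\Lambda)}$. The following holds uniformly in bounded families and locally uniformly in $s\notin\{\frac12,1\}$.
\begin{enumerate}[label=(\roman*)]
\item If $\Re(s)>\frac12$, then $E(\Lambda,\Phi)=\zeta(2s)\Phi(v)+O(H(\Lambda)^{1-\Re(s)})$.
\item If $\Re(s)<1$, then $E(\Lambda,\Phi)=\zeta(2s)\Phi(v)+\zeta(2-2s)\widehat\Phi(v)+O_A(H(\Lambda)^{-A})$ for every $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda=\Z v+\Z v_2$ have covolume $1$, and apply Poisson summation to $mv_2+\Z v$ for each $m\geq1$. By partial integration, the non-zero frequencies contribute an entire function of size $O_A(H(\Lambda)^{-A})$. The zero frequencies contribute $\zeta(2s-1)I$, where $I=\int_\R\Phi(v_2+xv)dx$. This proves (i). For $\frac12<\Re(s)<1$ we integrate along lines parallel to $v$ and get
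\begin{align*}
\widehat\Phi(v)=I\int_\R\vt r^{1-2s}\e^{2\pi ir}dr=I\,\frac{\zeta(2s-1)}{\zeta(2-2s)}.
\end{align*}
This gives (ii) and the continuation.
\end{proof}

\subsection{Cycle integrals}
A non-zero vector $v$ in a lattice $\Lambda\in\Cc$ determines the integral ideal $\fm=v\Lambda^{-1}$. Up to homothety, the pairs $(\Lambda,\pm v)$ correspond bijectively to the pairs $(\fm,u)$ with $u\in\T$. Unfolding gives Hecke's formula
\begin{align}\label{eq:hecke}
\int_\Cc E(\Lambda,\Phi)\chi(\Lambda)d\Lambda=L(s,\chi)\widetilde\Phi(\chi_\infty),\qquad\widetilde\Phi(\omega)\coloneqq\int_\T\Phi(u)\omega(u)du.
\end{align}
By Tate's local functional equation, the Fourier transform of $\omega(v)\vt{Nv}^{-\frac12-\alpha}$ is $X_\omega(\alpha)\omega(v)\vt{Nv}^{-\frac12+\alpha}$. Hence, if $\Phi\in\Hc(\frac12+\alpha)$ has compact support on $\T$, then
\begin{align}\label{eq:tate}
\widehat\Phi(u)=\int\widetilde\Phi(\omega)X_\omega(\alpha)\overline{\omega(u)}\,d\omega,\qquad u\in\T.
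\end{align}

\subsection{Regularized products}
Let $\Xc_q\cong G/\Gamma_0(q)$ be the space of pairs $z=(\Lambda,\Lambda')$ such that $\Lambda$ has covolume $1$ and $\Lambda/\Lambda'$ is cyclic of order $q$. A fixed Haar measure on $G$ induces a measure $dz$ of total mass $O(q^{1+\eps})$. Let $\|F\|_{(k)}$ be the sum of the $L^2$-norms of the Lie derivatives of $F$ of order at most $k$. For $\fq$ primitive of norm $q$ and $\Lambda\in\Cc$ scaled to covolume $1$, we put $z(\Lambda)\coloneqq(\Lambda,\fq\Lambda)\in\Xc_q$.

Let $\Phi_1\in\Hc(\frac12+\alpha)$ and $\Phi_2\in\Hc(\frac12+\beta)$. For $\Re(\alpha),\Re(\beta)>0$ we define
\begin{align*}
\Ec(z;\Phi_1,\Phi_2)\coloneqq\zeta(1+2\alpha)\zeta(1+2\beta)\sum_\ell\Phi_1(v_\ell(\Lambda))\Phi_2(v_\ell(\Lambda')).
\end{align*}

\begin{lemma}\label{lem:level}
For $n\mid q$ put $\Lambda_n\coloneqq\Lambda'+n\Lambda$. There are meromorphic functions $c_n=c_n(\alpha,\beta)$ such that
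\begin{align*}
\Ec(z;\Phi_1,\Phi_2)=\sum_{n\mid q}c_nE(\Lambda_n,\Phi_1\Phi_2),
\end{align*}
and this identity holds for the contribution of each line $\ell$ separately. If $\vt\alpha=\eta$ and $\vt\beta=2\eta$ with a small fixed $\eta>0$, then $c_n\ll_\eta1$. Moreover,
\begin{align}\label{eq:period}
\int_\Cc\Ec(z(\Lambda);\Phi_1,\Phi_2)d\Lambda=Z_\fq(\alpha,\beta)\int_\T\Phi_1(u)\Phi_2(u)du.
\end{align}
\end{lemma}

\begin{proof}
Put $s=1+\alpha+\beta$, and suppose that $v=v_\ell(\Lambda)$ has order $\frac qg$ in $\Lambda/\Lambda'$. Then $v_\ell(\Lambda')=\frac{\sqrt q}gv$ and $v_\ell(\Lambda_n)=\frac{\sqrt n}{(n,g)}v$. Thus we need
\begin{align*}
\sum_{n\mid q}c_nn^{-s}(n,g)^{2s}=Cg^{1+2\beta}\quad\text{for all }g\mid q,\qquad C\coloneqq\frac{\zeta(1+2\alpha)\zeta(1+2\beta)}{\zeta(2s)\,q^{\frac12+\beta}}.
\end{align*}
Let $J_\sigma(k)\coloneqq k^\sigma\prod_{p\mid k}(1-p^{-\sigma})$, so that $\sum_{k\mid g}J_\sigma(k)=g^\sigma$. By M\"obius inversion, a solution is
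\begin{align*}
c_n=Cn^s\sum_{n\mid k\mid q}\mu\left(\frac kn\right)\frac{J_{1+2\beta}(k)}{J_{2s}(k)}\ll_\eta q^{-\frac12+O(\eta)}.
\end{align*}
Next, $\Ec(z(\Lambda);\Phi_1,\Phi_2)$ is a sum over pairs of proportional vectors $\pm v\in\Lambda$ and $\pm v'\in\fq\Lambda$. We unfold with $\overline\fm=v\Lambda^{-1}$ and $\fn=v'(\fq\Lambda)^{-1}$. Proportionality becomes the summation condition in \eqref{eq:Z}. This proves \eqref{eq:period} for $\Re(\alpha),\Re(\beta)>0$, and hence by continuation.
\end{proof}

Write $\Phi^+\coloneqq\Phi$ and $\Phi^-\coloneqq\widehat\Phi$. The regularized product is
\begin{align*}
R(z;\Phi_1,\Phi_2)\coloneqq E(\Lambda,\Phi_1)E(\Lambda',\Phi_2)-\sum_{\pm,\pm}\Ec(z;\Phi_1^\pm,\Phi_2^\pm),
\end{align*}
where the two signs vary independently.

\begin{prop}\label{prop:reg}
Let $\eta>0$ be small in terms of $\eps$, and let $\vt\alpha=\eta$, $\vt\beta=2\eta$. Then $\|R\|_{(k)}\ll_k q^{\frac12+\eps}$ for every $k$, uniformly for $\Phi_1,\Phi_2$ in bounded families. Furthermore $\int_{\Xc_q}R\,dz=0$.
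\end{prop}

\begin{proof}
A Lie derivative $\partial$ satisfies $\partial R(\cdot;\Phi_1,\Phi_2)=R(\cdot;\partial\Phi_1,\Phi_2)+R(\cdot;\Phi_1,\partial\Phi_2)$. So for the first claim it suffices to show that $\vt R^2$ has mean $O(q^\eps)$ for the invariant probability measure. Under this measure each $\Lambda_n$ is a Haar random lattice up to scaling. Hence $H(\Lambda_n)\geq B$ has probability $O(B^{-1})$.

Abbreviate $H=H(\Lambda)$, $H'=H(\Lambda')$, $E_1=E(\Lambda,\Phi_1)$, $E_2=E(\Lambda',\Phi_2)$, and
\begin{align*}
C_1(\ell)=\sum_\pm\zeta(1\pm2\alpha)\Phi_1^\pm(v_\ell(\Lambda)),\qquad C_2(\ell)=\sum_\pm\zeta(1\pm2\beta)\Phi_2^\pm(v_\ell(\Lambda')).
\end{align*}
Let $\mathcal S=\{\ell(\Lambda_n)\colon n\mid q\}$. This set has $O(q^\eta)$ elements and contains $\ell(\Lambda)$ and $\ell(\Lambda')$. Lemma \ref{lem:level} and Lemma \ref{lem:cusp} (i) give
\begin{align*}
R=E_1E_2-\sum_{\ell\in\mathcal S}C_1(\ell)C_2(\ell)+O\Big(q^\eta\sum_{n\mid q}H(\Lambda_n)^{3\eta}\Big).
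\end{align*}
The error term is acceptable. For the rest we distinguish two cases.

Suppose that $\ell(\Lambda)=\ell(\Lambda')=\ell$. Then $\frac Hq\leq H'\leq qH$, and every other line contributes $O(1)$. By Lemma \ref{lem:cusp} (ii),
\begin{align*}
E_1E_2-C_1(\ell)C_2(\ell)\ll\frac{H^{\frac12+2\eta}}{H'}+\frac{H'^{\frac12+2\eta}}{H}\ll\min(H,q)^{\frac12+2\eta}+\min(H',q)^{\frac12+2\eta}.
\end{align*}
This has mean square $O(q^{5\eta})$.

Suppose that $\ell(\Lambda)\neq\ell(\Lambda')$. The shortest vectors of $\Lambda$ and $\Lambda'$ are then independent vectors of $\Lambda$, so $HH'\ll q$. Hence $E_1E_2$ and all $C_1(\ell)C_2(\ell)$ are $O(q^{2\eta}\sqrt{HH'})$. Fix $\Lambda$. If $H'\geq B$, the shortest vector of $\Lambda'$ is $dv_0$, where $d\mid q$ and $v_0\in\Lambda\setminus\ell(\Lambda)$ is primitive with $\vt{v_0}^2\leq\frac q{Bd^2}$. The set $\Lambda\setminus\ell(\Lambda)$ has $O(r^2)$ points of length at most $r$, uniformly in $\Lambda$ and $r>0$. Given $d$ and $v_0$, there are at most $d$ choices of $\Lambda'$, out of at least $q$ in total. So the conditional probability of this case together with $H'\geq B$ is
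\begin{align*}
\ll\frac1q\sum_{d\mid q}d\cdot\frac q{Bd^2}\ll\frac{q^\eta}B.
\end{align*}
Summing over dyadic ranges of $H,H'\ll q$, we see that this case contributes $O(q^{2\eta})$ to the mean of $HH'$. This proves the first claim.

Consequently $\int R\,dz$ is a continuous $G$-invariant bilinear form on $\Hc(\frac12+\alpha)\times\Hc(\frac12+\beta)$. The Casimir operator acts on the two spaces by $\alpha^2-\frac14$ and $\beta^2-\frac14$. These numbers differ, so the form is zero.
\end{proof}

\section{Twisted moments}\label{sec:mom}

\subsection{Choice of the test function}
Let $\varphi$ be the function on $\T$ given by $\varphi(u_x)=T\psi(Tx)$ for $\vt x\leq1$, and by zero elsewhere. Put $\Phi_\alpha(v)\coloneqq\varphi(v)\vt{Nv}^{-\frac12-\alpha}$, so that $\widetilde\Phi_\alpha(\omega)=\widehat\psi(t_\omega/T)$. With $a_T\coloneqq\mathrm{diag}(T^{-\frac12},T^{\frac12})$ we have
\begin{align}\label{eq:scale}
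\Phi_\alpha=T^{\frac12-\alpha}\,\Phi^0_\alpha\circ a_T,\qquad\Phi^0_\alpha(x,y)\coloneqq\frac{\psi\left(2T\arctan\frac y{Tx}\right)}{\left(x^2-\iota^2T^{-2}y^2\right)^{\frac12+\alpha}},
\end{align}
where $\arctan$ is to be replaced by $\operatorname{artanh}$ if $D>0$. The functions $\Phi_\alpha^0$ are supported on $\vt y\ll\vt x$, and form a bounded family as $T\to\infty$.

\begin{lemma}\label{lem:first}
Let $\fq$ be primitive of norm $q\leq T^{\frac34}$, and let $\vt\alpha\leq\frac14$.
\begin{enumerate}[label=(\roman*)]
\item We have $\sum_\chi W(t_\chi/T)=\vol(\Cc)\int W(t_\omega/T)d\omega\asymp T$, and $\av{\chi(\fq)}=\Ex[\chi(\fq)]$.
\item We have
\begin{align*}
\av{L\left(\tfrac12+\alpha,\chi\right)\chi(\fq)}=\frac{\zeta(1+2\alpha)}{q^{\frac12+\alpha}}+\av{X(\alpha)}_\infty\frac{\zeta(1-2\alpha)}{q^{\frac12-\alpha}}+O(T^{-10}).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
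In this proof we replace $\psi$ by $\psi*\psi$ in the definitions of $\varphi$ and $\Phi_\alpha$. By Poisson summation, $\sum_\chi W(t_\chi/T)\chi(\fq)=\vol(\Cc)\sum_u\varphi(u)$, where $u=x+y\iota$ runs over the generators of $\overline\fq$ up to sign. If $\varphi(u)\neq0$, then $y\ll\sqrt q/T$. This forces $y=0$ and $\fq=\Oc$, and (i) follows.

By \eqref{eq:hecke} and Fourier inversion,
\begin{align*}
\sum_\chi W(t_\chi/T)L\left(\tfrac12+\alpha,\chi\right)\chi(\fq)=\vol(\Cc)E(\fq^{-1},\Phi_\alpha).
\end{align*}
The vector $1$ is primitive in $\fq^{-1}$, so $H(a_T\fq^{-1})=T/q$. For $\vt\alpha=\frac14$, the claim (ii) now follows from \eqref{eq:scale}, Lemma \ref{lem:cusp} (ii), and \eqref{eq:tate}. The maximum principle extends it to the disc.
\end{proof}

Note that $\zeta(1+2\alpha)q^{-\frac12-\alpha}=\prod_p\Ex[L_p(\alpha)\chi(\fq_p)]$ for $\Re(\alpha)>0$.

\subsection{A counting lemma}
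The curve $a_qz(\Cc)$ has length about $q$, and lies in a space of volume about $q$. The next lemma says that it is spread out almost as well as possible. It is a variant of Linnik's basic lemma \cite{elmv}. Grimmelt and Merikoski \cite{gm} use counts of this kind to lessen the effect of exceptional eigenvalues, as we do.

On each circle of $\Cc$ we choose equally spaced points, with spacing between $\frac1{Cq}$ and $\frac1{2q}$ for some constant $C$. We call all these points $\Lambda^j$, and scale them to covolume $1$.

\begin{lemma}\label{lem:count}
Let $U\subset G$ be compact. There are $O_U(q^{1+\eps})$ triples $(j,j',g)$ with $g\in a_q^{-1}Ua_q$ and $g\,z(\Lambda^j)=z(\Lambda^{j'})$.
\end{lemma}

\begin{proof}
We may assume that $q$ is large. Write $g(v)=\lambda v+\mu\overline v$ with $\lambda=\lambda_0+\lambda_1\iota$ and $\mu=\mu_0+\mu_1\iota$. The assumptions on $g$ imply
\begin{align}\label{eq:size}
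N\lambda-N\mu=1,\qquad\lambda_0,\mu_0\ll1,\qquad\lambda_1+\mu_1\ll q^{-1},\qquad\mu_1\ll q.
\end{align}
If two such maps satisfy $g_2=ug_1$ with $u\in V$, then $u\in a_q^{-1}UU^{-1}a_q$, so $u=\pm u_x$ with $x\ll q^{-1}$. Hence $j$ and the coset $V^\times g$ determine the triple up to $O(1)$ possibilities. In particular there are $O(q)$ triples with $\mu=0$.

Let $\mu\neq0$, $\Lambda=\Lambda^j$, and $\Lambda'=\Lambda^{j'}$. We have
\begin{align*}
2\sqrt D\lambda v=\sqrt Dg(v)+g(\sqrt Dv),\qquad2\sqrt D\mu\overline v=\sqrt Dg(v)-g(\sqrt Dv).
\end{align*}
Both vectors lie in $\Lambda'$ if $v\in\Lambda$, and in $\fq\Lambda'$ if $v\in\fq\Lambda$. Non-zero vectors of $\Lambda$ and $\Lambda'$ are invertible in $V$. Therefore $\fm\coloneqq2\sqrt D\mu\overline\Lambda\Lambda'^{-1}$ is an integral ideal with $\fm\overline\fq\subset\fq$. Since $\sqrt D\in\fq+\overline\fq$, we get $\sqrt D\fm\subset\fq$. Thus $n\coloneqq N\fm=4\vt{D\,N\mu}$ satisfies
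\begin{align*}
q\mid Dn,\qquad0<n\ll q^2.
\end{align*}
By \eqref{eq:size} we have $\vt{\lambda_1}\asymp\vt{\mu_1}\asymp\sqrt n$. Moreover $\fl\coloneqq2\sqrt D\lambda\Lambda\Lambda'^{-1}$ is an integral ideal of norm $n\pm4D$. So each $n$ arises from $O(q^\eps)$ pairs $(\fl,\fm)$.

Fix such a pair. In $\T$ we have $\lambda/\mu=u_x$ with $x\ll n^{-\frac12}$, and in $\Cc$ we have $\fl\fm^{-1}=u_x\Lambda\Lambda$. Hence $\Lambda$ lies in one of $O(1)$ arcs of length $O(n^{-\frac12})$, which leaves $O(qn^{-\frac12})$ values of $j$. Once $j$ is fixed, we know $x$ and $\vt{N\lambda/N\mu}$. So we know $\lambda/\mu\in V$ up to sign, and there are at most two cosets $V^\times g$. The number of triples is therefore
\begin{align*}
\ll q+q^{1+\eps}\sum_{n\ll q^2,\ q\mid Dn}n^{-\frac12}\ll q^{1+\eps}. &\qedhere
\end{align*}
\end{proof}

\subsection{Equidistribution}
We need the decay of matrix coefficients, see \cite[Section 9.1]{venk}. If $S\geq1$ and $\int F_1\,dz=0$, then, uniformly in $q$,
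\begin{align}\label{eq:decay}
\int_{\Xc_q}F_1(a_Sz)F_2(z)dz\ll S^{-\frac12+\theta+\eps}\|F_1\|_{(1)}\|F_2\|_{(1)}.
\end{align}

\begin{prop}\label{prop:equi}
Let $q\leq T$, and let $F$ be a smooth function on $\Xc_q$ with $\int F\,dz=0$. Then
\begin{align*}
\int_\Cc F(a_Tz(\Lambda))d\Lambda\ll T^\eps\left(\frac qT\right)^{\frac12-\theta}q^{-\frac12}\|F\|_{(7)}.
\end{align*}
\end{prop}

\begin{proof}
Let $r_1\in C_c^1(\R)$ be $-\frac12\max(x,0)^2$ times a smooth cutoff which equals $1$ near $0$. By partial integration there is an $r_0\in C^\infty_c(\R)$ such that $\phi(0)=\int r_0\phi+\int r_1\phi'''$ for all smooth $\phi$. Put $S=T/q$ and $n(y)=\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)$, so that $a_Sn(y)=n(y/S)a_S$. We apply the identity to $F(a_S\,\cdot)$, first along the subgroup $a_{\exp(x)}$ and then along $n(y)$. This gives
\begin{align*}
F(a_Sz)=\sum_{k,l\in\{0,1\}}S^{-3l}\iint r_k(x)r_l(y)F_{kl}\left(a_Sn(y)a_{\exp(x)}z\right)dx\,dy.
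\end{align*}
Here the $F_{kl}$ are Lie derivatives of $F$ of order at most $6$, and they have integral zero. Insert $z=a_qz(\Lambda)$ and integrate over $\Cc$. Each term takes the shape $S^{-3l}\int F_{kl}(a_Sz)\rho(z)dz$, where $\rho\,dz$ is the image of $r_k(x)r_l(y)\,dx\,dy\,d\Lambda$ under $(x,y,\Lambda)\mapsto n(y)a_{\exp(x)}a_qz(\Lambda)$. By \eqref{eq:decay} it suffices to show that $\|\rho\|_{(1)}^2\ll q^{-1+\eps}$.

Choose a smooth partition of unity on $\Cc$ consisting of translates of one bump, supported on the arcs $\Lambda=u_{\xi/q}\Lambda^j$ with $\vt\xi\leq1$. The bottom row of $a_qu_{\xi/q}a_q^{-1}$ is $(q\sin\frac\xi{2q},\cos\frac\xi{2q})$, with hyperbolic functions instead if $D>0$. So
\begin{align*}
(x,y,\xi)\longmapsto n(y)a_{\exp(x)}a_qu_{\xi/q}a_q^{-1}
\end{align*}
is a diffeomorphism onto its image. On our compact domain its derivatives are bounded and its Jacobian is $\asymp1$, uniformly in $q$. Since $d\Lambda=d\xi/q$, we obtain
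\begin{align*}
\rho(z)=\frac1q\sum_j\ \sum_{\substack{g\in G\\ ga_qz(\Lambda^j)=z}}b(g),
\end{align*}
where $b$ has bounded $C^1$-norm and is supported in a fixed compact set. First derivatives of $\rho$ have the same shape with bounded $b$. Opening the square and unfolding, we bound $\|\rho\|^2_{(1)}$ by $O(q^{-2})$ times the number of triples in Lemma \ref{lem:count}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:moment}}
Let first $\vt\alpha=\eta$ and $\vt\beta=2\eta$. By \eqref{eq:hecke} and Parseval's identity,
\begin{multline*}
\frac1{\vol(\Cc)}\sum_\chi W(t_\chi/T)L\left(\tfrac12+\alpha,\chi\right)L\left(\tfrac12+\beta,\chi\right)\chi(\fq)=\int_\Cc E(\Lambda,\Phi_\alpha)E(\fq\Lambda,\Phi_\beta)d\Lambda\\
=\sum_{\pm,\pm}\int_\Cc\Ec(z(\Lambda);\Phi_\alpha^\pm,\Phi_\beta^\pm)d\Lambda+T^{1-\alpha-\beta}\int_\Cc R(a_Tz(\Lambda);\Phi_\alpha^0,\Phi_\beta^0)d\Lambda,
\end{multline*}
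where we used \eqref{eq:scale} in the last step. Divide by $\int W(t_\omega/T)d\omega\asymp T$. By \eqref{eq:period}, \eqref{eq:tate}, and Plancherel's formula on $\T$, the four integrals of $\Ec$ give the four main terms. Propositions \ref{prop:reg} and \ref{prop:equi} bound the remaining term as claimed.

The main terms have at most simple poles along $\alpha=0$, $\beta=0$, and $\alpha=\pm\beta$. Their residues cancel in pairs, because $Z_\fq$ is symmetric, $X(0)=1$, and $X(\alpha)X(-\alpha)=1$. So their sum is holomorphic for $\vt\alpha\leq\eta$, $\vt\beta\leq2\eta$, and the maximum principle completes the proof. \qed

\section{Non-vanishing}\label{sec:non}
We abbreviate $L=L(\frac12,\chi)$, which is real.

\subsection{The mollifier}
Fix $\kappa>\frac{4-4\theta}{1-2\theta}$, and put $Y\coloneqq T^{1/\kappa}$, $\Lc\coloneqq\log Y$. For $p\nmid D$ we define
\begin{align*}
m_p=m_p(\chi)\coloneqq\frac{\sqrt p}{p+1}\sum_{N\fp=p}\chi(\fp),\qquad M_p(z)\coloneqq1-\frac{m_p}{p^z}.
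\end{align*}
Then $m_p$ is real, $\vt{m_p}\leq\frac{2\sqrt p}{p+1}<1$, and
\begin{align}\label{eq:const}
L_p(0)M_p(0)=b_p\coloneqq\left(1+\left(\tfrac Dp\right)\tfrac1p\right)^{-1}
\end{align}
is independent of $\chi$. For $p\mid D$ we let $M_p(z)=M_p$ be a fixed real-valued finite linear combination of values of $\chi$ at ideals of $p$-power norm. By Lemma \ref{lem:local} and the Stone--Weierstra{\ss} theorem, we can make $L_p(0)M_p$ uniformly as close to $1$ as we wish. Fix a real $g\in C_c^\infty(-1,1)$, and let
\begin{align*}
M\coloneqq\prod_{p\mid D}M_p\sum_{(n,D)=1}\mu(n)\,g\left(\frac{\log n}\Lc\right)\prod_{p\mid n}m_p.
\end{align*}

\begin{prop}\label{prop:moll}
As $T\to\infty$ we have
\begin{align*}
\av{LM}&\to A_1\left(g(0)-\kappa g'(0)\right),\\
\av{(LM)^2}&\to A_2\Big(\left(g(0)-\kappa g'(0)\right)^2+\frac{\kappa^3}3\int_0^1g''(x)^2dx\Big).
\end{align*}
Here $A_1,A_2>0$, and $A_1^2/A_2$ is arbitrarily close to $1$ for a suitable choice of the $M_p$ with $p\mid D$.
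\end{prop}

\begin{proof}
The function $M^2$ is a linear combination of values $\chi(\fq)$ with $q\ll Y^2$, and its coefficients have absolute sum $O(Y^{1+\eps})$. So the errors from Theorem \ref{thm:moment} add up to $O(Y^{2-2\theta}T^{-\frac12+\theta+\eps})$. This saves a power of $T$ by the choice of $\kappa$. The errors from Lemma \ref{lem:first} are negligible.

The main terms are holomorphic in $\alpha$ and $\beta$. We evaluate them at $\alpha=a/\Lc$, $\beta=b/\Lc$ with $\vt a=1$, $\vt b=2$, and recover the value at the origin by Cauchy's formula. Write $g(x)=\int\widetilde g(\xi)\e^{-(3+i\xi)x}d\xi$ with a Schwartz function $\widetilde g$. Put $z=(3+i\xi)/\Lc$ and $z'=(3+i\xi')/\Lc$. After summation over the mollifier, the first of the main terms of each moment becomes $\int\widetilde g(\xi)\Zc_1d\xi$ and $\iint\widetilde g(\xi)\widetilde g(\xi')\Zc_2\,d\xi\,d\xi'$ respectively, where
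\begin{align*}
\Zc_1\coloneqq\prod_p\Ex\left[L_p(\alpha)M_p(z)\right],\qquad\Zc_2\coloneqq\prod_p\Ex\left[L_p(\alpha)L_p(\beta)M_p(z)M_p(z')\right].
\end{align*}
These products are defined by extracting $\zeta(1+2\alpha)$ and $Z_\Oc(\alpha,\beta)$ respectively. The remaining factors are $1+O(p^{-1-1/\Lc})$. Hence $\Zc_1,\Zc_2\ll\Lc^{O(1)}$, and we may restrict to $\vt\xi,\vt{\xi'}\leq\sqrt\Lc$. Comparing Euler factors, we find
\begin{align*}
\Zc_1=\frac{\zeta(1+2\alpha)}{\zeta_K(1+\alpha+z)}B_1,\qquad
\Zc_2=\frac{\zeta(1+2\alpha)\zeta(1+2\beta)\zeta_K(1+\alpha+\beta)\zeta_K(1+z+z')}{\prod_{\gamma\in\{\alpha,\beta\}}\zeta_K(1+\gamma+z)\zeta_K(1+\gamma+z')}B_2,
\end{align*}
with Euler products $B_1,B_2$ that converge absolutely near the origin and are positive there. By \eqref{eq:const}, at the origin each factor of $B_2$ with $p\nmid D$ is the square of that of $B_1$. For $p\mid D$ this holds up to an arbitrarily small error. Thus
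\begin{align*}
\Zc_1\sim A_1\frac{\alpha+z}{2\alpha},\qquad\Zc_2\sim A_2\frac{(\alpha+z)(\beta+z)(\alpha+z')(\beta+z')}{4\alpha\beta(\alpha+\beta)(z+z')},
\end{align*}
with $A_1,A_2$ as claimed. The other main terms arise by changing the signs of $\alpha$ and $\beta$. By \eqref{eq:stirling}, their factors $X(\alpha)$ and $X(\beta)$ may be replaced by $\e^{-2\kappa a}$ and $\e^{-2\kappa b}$.

Put $g_0=g(0)$ and $g_1=g'(0)$. The main term of the first moment tends to
\begin{align*}
A_1\left(\frac{ag_0-g_1}{2a}+\e^{-2\kappa a}\frac{ag_0+g_1}{2a}\right),
\end{align*}
whose value at $a=0$ is $A_1(g_0-\kappa g_1)$. For the second moment we use $\frac1{\Lc(z+z')}=\int_0^\infty\e^{-\Lc(z+z')x}dx$. The limit is $A_2\e^{-\kappa(a+b)}\sum_{\pm,\pm}J(\pm a,\pm b)$, where
\begin{align*}
J(a,b)&=\frac{\e^{\kappa(a+b)}}{4ab(a+b)}\int_0^1\left(g''-(a+b)g'+abg\right)^2dx\\
&=\frac{\e^{\kappa(a+b)}}4\left(g_0^2-\frac{2g_0g_1}{a+b}+\frac{g_1^2}{ab}+\frac{I_2+(a^2+b^2)I_1+a^2b^2I_0}{ab(a+b)}\right)
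\end{align*}
and $I_k=\int_0^1g^{(k)}(x)^2dx$. Sum over the signs and let $a,b\to0$. The four terms in the bracket give $g_0^2$, $-2\kappa g_0g_1$, $\kappa^2g_1^2$, and $\frac{\kappa^3}3I_2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hecke}}\label{sec:unsmooth}
Let $c\coloneqq\lim\av{LM}^2/\av{(LM)^2}$. By the Cauchy--Schwarz inequality, the set where $L\neq0$ has measure at least $c-o(1)$ with respect to $\av\cdot$. We have $g(0)-\kappa g'(0)=\int_0^1(x+\kappa)g''(x)dx$. Choose $g''$ close to $x+\kappa$ in $L^2(0,1)$. Then $c$ is close to
\begin{align*}
1-\left(\frac\kappa{1+\kappa}\right)^3.
\end{align*}
For $\theta=\frac7{64}$ any $\kappa>\frac{114}{25}$ is allowed, so $c$ can be taken arbitrarily close to $1-(\frac{114}{139})^3$.

Finally, $c$ does not depend on $\psi$. We can choose $\psi$ so that $W$ is arbitrarily close to $1_{[-1,1]}$ in $L^1(\R)$. By Riemann sums, replacing $W(t_\chi/T)$ by the condition $\vt{t_\chi}\leq T$ then changes all densities arbitrarily little. \qed

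\subsection{Individual forms}
Put $\nu\coloneqq\log\log T$ and $y\coloneqq T^{1/\nu^3}$. Sums and products over $p\leq y$ omit the primes dividing $D$. Let
\begin{align*}
P(\chi)\coloneqq\sum_{p\leq y}m_p(\chi),
\end{align*}
and let $\varrho$ run over the $h$ characters with $t_\varrho=0$. We keep the notation from the proof of Proposition \ref{prop:moll}, and put
\begin{align*}
\Xi\coloneqq2+\vt\xi+\vt{\xi'},\qquad\Delta_p\coloneqq\min\left(1,\frac{\Xi\log p}\Lc\right),\qquad\text{so that}\quad\sum_{p\leq y}\frac{\Delta_p}p\ll\log\Xi.
\end{align*}
A linear combination of values $\chi(\fq)$ is \emph{short} if the norms $q$ and the absolute sum of the coefficients are at most $T^{o(1)}$. Inserting a short factor into our moments leaves their error terms $o(1)$.

\begin{lemma}\label{lem:gauss}
Let $r\in\{0,1,2\}$, and let $F$ be a polynomial in $h$ variables. Let $\mathcal G$ be a standard Gaussian vector in $\R^h$. Then
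\begin{align*}
\lim_{T\to\infty}\av{(LM)^rF\left(\left(\nu^{-\frac12}P(\chi\varrho)\right)_\varrho\right)}=\Ex[F(\mathcal G)]\lim_{T\to\infty}\av{(LM)^r}.
\end{align*}
\end{lemma}

\begin{proof}
The new factor is short, so only the main terms matter. Let $\zeta=(\zeta_\varrho)$ lie in a bounded subset of $\C^h$, and put $v_p=\nu^{-\frac12}\sum_\varrho\zeta_\varrho m_p(\chi\varrho)$. We insert $\e^{v_p}$ into the factor $\Ex[G_p]$ of $\Zc_r$ at each $p\leq y$. Here $G_p$ denotes the variable under the expectation, and $G_p=1$ if $r=0$. The main terms for monomials $F$ are the derivatives at $\zeta=0$ of the resulting expression. So it suffices to find its limit, uniformly in $\zeta$.

The bound $\Lc^{O(1)}$ remains valid, and we may assume that $\vt\xi,\vt{\xi'}\leq\sqrt\Lc$. By \eqref{eq:const} we have $G_p=b_p^r(1+O(\Delta_pp^{-\frac12}))$, where $\Delta_pp^{-\frac12}\to0$ uniformly. Also $v_p\ll(p\nu)^{-\frac12}$. Therefore
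\begin{align*}
\prod_{p\leq y}\frac{\Ex[G_p\e^{v_p}]}{\Ex[G_p]\,\Ex[\e^{v_p}]}=\prod_{p\leq y}\left(1+O\left(\frac{\Delta_p}{p\sqrt\nu}\right)\right)=\exp\left(O\left(\frac{\log\Xi}{\sqrt\nu}\right)\right).
\end{align*}
Next, the sum of $\varrho(\fp)/N\fp$ over split prime ideals of norm at most $y$ is asymptotic to $\nu$ if $\varrho=1$, and is bounded otherwise. Since $\Ex[v_p]=0$, this gives
\begin{align*}
\prod_{p\leq y}\Ex[\e^{v_p}]=\exp\Big(\frac12\sum_{p\leq y}\Ex[v_p^2]+o(1)\Big)\to\exp\Big(\frac12\sum_\varrho\zeta_\varrho^2\Big).
\end{align*}
We conclude by dominated convergence in $\xi$ and $\xi'$.
\end{proof}

\begin{lemma}\label{lem:size}
There are a constant $C$ and a real number $\mu_T$ independent of $\chi$ such that
\begin{align*}
\vt L\leq\nu^C\e^{P(\chi)+\mu_T},\qquad\vt M\leq\nu^C\e^{-P(\chi)-\mu_T}
\end{align*}
outside a set of measure $o(1)$ with respect to $\av\cdot$.
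\end{lemma}

\begin{proof}
Let $\mu_T=\frac12\sum_{p\leq y}\Ex[m_p^2]$. By Lemma \ref{lem:first} (i) and Chebyshev's inequality, we may assume that $\vt P\leq\nu$ and $\vert\frac12\sum_{p\leq y}m_p^2-\mu_T\vert\leq\log\nu$. Define
\begin{align*}
f_-(r)\coloneqq\prod_{p\leq y}(1-rm_p),\qquad f_+(r)\coloneqq\prod_{p\leq y}\left(1+r(m_p+m_p^2)\right).
\end{align*}
Then $f_\pm(1)=\exp(\pm(P+\mu_T)+O(\log\nu))$. Let $f_\pm^\flat$ be the sum of the Taylor coefficients of $f_\pm(r)$ of degree at most $\nu^2$. This is real and short. On $\vt r=2$ we have $f_\pm(r)\ll\e^{O(\nu)}$. So Cauchy's estimate gives $f_\pm^\flat-f_\pm(1)\ll2^{-\nu^2}\e^{O(\nu)}$, and $f_\pm^\flat\sim f_\pm(1)$. By Markov's inequality it remains to prove that
\begin{align*}
\av{(Lf_-^\flat)^2}+\av{(Mf_+^\flat)^2}\ll\nu^{O(1)}.
\end{align*}

We pass to the main terms by Theorem \ref{thm:moment} and Lemma \ref{lem:first} (i). With $f_\pm(r)f_\pm(r')$ in place of $(f_\pm^\flat)^2$, the resulting Euler products are $O(\Lc^{O(1)})$ on $\vt r=\vt{r'}=2$. By Cauchy's estimate we may thus replace $f_\pm^\flat$ by $f_\pm(1)$ in the main terms.

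For the first average, we have to bound
\begin{align*}
Z_\Oc(\alpha,\beta)\prod_{p\leq y}\frac{\Ex[L_p(\alpha)L_p(\beta)M_p(0)^2]}{\Ex[L_p(\alpha)L_p(\beta)]}
\end{align*}
on $\vt\alpha=\frac1\Lc$, $\vt\beta=\frac2\Lc$. By \eqref{eq:const} the numerators are $b_p^2(1+O(\frac{\log p}{p\Lc}))$, and their product is bounded. By \eqref{eq:Z1} and Mertens' theorem, the product of the denominators is $\asymp(\log y)^3$ in absolute value. Since $Z_\Oc\ll\Lc^3$, we obtain $O(\nu^9)$.

For the second average, we note that $(1-m_p)(1+m_p+m_p^2)=1-m_p^3$ and $\Ex[m_p]=0$. Hence
\begin{align*}
\Ex\left[M_p(z)M_p(z')(1+m_p+m_p^2)^2\right]&=1+O\left(p^{-\frac32}+\Delta_pp^{-1}\right)&&\text{if }p\leq y,\\
\Ex\left[M_p(z)M_p(z')\right]&=1+O\left(p^{-1-6/\Lc}\right)&&\text{if }p>y.
\end{align*}
The product over all $p$ is $O((\Xi\nu)^{O(1)})$, and integration against $\widetilde g(\xi)\widetilde g(\xi')$ finishes the proof.
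\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $c<1$ be as in Section \ref{sec:unsmooth}, and put $\lambda\coloneqq\lim\av{LM}/\av{(LM)^2}>0$. Then $\av{(1-\lambda LM)^2}\to1-c$. Fix a small $\delta>0$, and let
\begin{align*}
\Omega\coloneqq\left\{\chi\colon P(\chi)-P(\chi\varrho)>\delta\sqrt\nu\text{ for all }\varrho\neq1\right\}.
\end{align*}
This set contains at most one character of each frequency. Let $\pi_\delta$ be the probability that $\mathcal G_1-\mathcal G_\varrho>\delta$ for all $\varrho\neq1$. By symmetry, $\pi_\delta\to\frac1h$ as $\delta\to0$.

We apply Lemma \ref{lem:gauss} and the method of moments to the positive measures $\av\cdot$ and $\av{(1-\lambda LM)^2\,\cdot}$. This yields
\begin{align*}
\av{1_\Omega}\to\pi_\delta,\qquad\av{(1-\lambda LM)^21_\Omega}\to(1-c)\pi_\delta.
\end{align*}
Hence the set of $\chi\in\Omega$ with $\vt{LM}>\delta$ has measure at least
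\begin{align}\label{eq:final}
\pi_\delta\left(1-\frac{1-c}{(1-\lambda\delta)^2}\right)-o(1).
\end{align}
The measure is invariant under $\chi\mapsto\chi\varrho$. So after removing a set of measure $o(1)$, the bounds of Lemma \ref{lem:size} hold for all $\chi\varrho$. For each remaining $\chi$ we have $L(\frac12,\chi)\neq0$, and for every $\varrho\neq1$ we get
\begin{align*}
\frac{\vt{L(\frac12,\chi\varrho)}}{\vt{L(\frac12,\chi)}}\leq\frac{\vt{L(\frac12,\chi\varrho)M(\chi)}}\delta\leq\frac{\nu^{2C}\e^{-\delta\sqrt\nu}}\delta=o(1).
\end{align*}
Thus one term dominates the sum \eqref{eq:trace}, and $\zeta_Q(\frac12,t_\chi)\neq0$.

Each frequency carries $h$ characters of equal weight. So the weighted proportion of $t\in\Tc_D$ with $\zeta_Q(\frac12,t)\neq0$ is at least $h$ times \eqref{eq:final}. Letting $T\to\infty$ and then $\delta\to0$ gives the lower bound $c$. We optimize $c$ and remove the weight as in Section \ref{sec:unsmooth}. \qed

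\end{document}
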